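\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,euscript}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eD}{\EuScript{D}}
\newcommand{\teD}{\tilde{\EuScript{D}}}
\newcommand{\eE}{\EuScript{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\allzero}{\mathbf{0}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\te}{te}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\ex}{ex}

\title{On maximal triply even binary codes of large length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B05, 05A16, 15A63}
\keywords{binary code, triply even code, triorthogonal code,
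triangular graph, asymptotic enumeration}

\begin{document}

\begin{abstract}
A binary linear code is triply even if all its weights are multiples
of $8$. Betsumiya and Munemasa showed that the maximal triply even
codes of length $48$ are nine generalized doublings and one code
obtained from the triangular graph $T_{10}$. We prove an asymptotic
classification for all lengths. If $8$ divides $n$, then all but a
proportion $O(n^{14}2^{-3n/4})$ of the equivalence classes of maximal
triply even codes of length $n$ are generalized doublings. We determine
the number of the remaining classes asymptotically, and show that almost
all of them are obtained from the triangular graph $T_8$ by an explicit
construction.
\end{abstract}

\maketitle

\section{Introduction}

Doubly even self-dual binary codes are counted by a mass formula
\cite{MS}, and their number up to equivalence is known asymptotically
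\cite{Hou}. Much less is known about triply even codes, that is, binary
linear codes whose weights are all divisible by $8$. They occur as
structure codes of framed vertex operator algebras \cite{DGH,LY} and in
the construction of quantum codes \cite{BH}. Maximal triply even codes
of the same length may have different dimensions, and no mass formula
is known for them.

Betsumiya and Munemasa \cite{BM} classified the maximal triply even
codes of length up to $48$ with the help of a computer. Let $\te(n)$
and $\de(n)$ be the numbers of equivalence classes of maximal triply even
and of maximal doubly even codes of length $n$. For $8\mid n$, we call a
maximal triply even code of length $n$ \emph{exceptional} if it is not
equivalent to the generalized doubling $\teD(A)$ of a maximal doubly even
code $A$, and we write $\ex(n)$ for the number of exceptional classes.
The result of \cite{BM} is that $\ex(n)=0$ for $n\le40$ and $\ex(48)=1$,
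the exception coming from the triangular graph $T_{10}$. Since then,
further maximal codes have been constructed by Betsumiya \cite{Bet} and by
Kasai and Nogata \cite{KN}, and the lengths of projective triply even codes
have been determined \cite{HKKW}. The related unital triorthogonal spaces
have been classified up to length $38$ by Nezami and Haah \cite{NH}, and up
to length $54$ by Wills, Jain and Singh \cite{WJS}. To our knowledge, it
was not known whether the doublings remain typical for large $n$, nor how
fast $\log\te(n)$ grows beyond its order of magnitude.

Our aim is to answer these questions, and to find the codes which take
the place of the exception of length $48$. Let
\[
N(\ell)=\prod_{i=1}^{\ell/2-1}(2^i+1)=\Theta\bigl(2^{\ell(\ell-2)/8}\bigr)
\]
be the number of self-dual codes of even length $\ell$. We prove in
Theorem~\ref{thm:main} that, for $8\mid n$,
\[
\te(n)=\de(n/2)+\bigl(1+O(n^{-6})\bigr)
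\frac{N(n/2-8)}{1451520\,(n/2-14)!}.
\]
The first term counts the generalized doublings, and the second comes from
a new family of $[n,n/4-4]$ codes built from the triangular graph $T_8$.
The proportion of exceptional classes has exact order $n^{14}2^{-3n/4}$ if
$n\equiv0\pmod{16}$, and $n^{14}2^{-n}$ if $n\equiv8\pmod{16}$. It follows
that, without any condition on $n$, almost every maximal triply even code
is a shortened generalized doubling. The proofs use no computer and do not
depend on the classification in \cite{BM}. The results are asymptotic:
they do not give the complete list for a particular length such as $56$.

We first find the approximate structure of almost all codes, and then
count precisely the codes with that structure. This plan is familiar from
graph enumeration \cite{EKR}. The first step is a linear version of the
container method \cite{KW,BMS}, and the use of a small subspace generating
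most products is in the spirit of Sims' enumeration of $p$-groups
\cite{Sims}.

The sections are arranged as follows. Section~\ref{sec:basic} fixes the
notation and treats the doublings. In Section~\ref{sec:defect}, a sharp
bound for the rank of a triorthogonal code is proved; this is where $T_8$
appears. In Section~\ref{sec:lag}, orbits of Lagrangian subspaces are
counted, and in Section~\ref{sec:T8} the new family is constructed.
In Section~\ref{sec:containers}, we show that almost all maximal codes are
close to doublings. The main theorem is proved in Section~\ref{sec:main},
and other lengths are treated in Section~\ref{sec:other}.

\section{Basic properties of triorthogonal codes}\label{sec:basic}

All codes are binary and linear, and all implied constants are absolute.
We write $u\ast v$ for the coordinatewise product, $C\ast D$ for the span
of the products of codewords, and $C|_S$ for the restriction of $C$ to a set
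$S$ of coordinates. A \emph{column} of $C$ is a coordinate, regarded as a
linear function on $C$. If the all-ones vector $\allone$ is in $C$, then the
columns span an affine space of dimension $\dim C-1$, on which the codewords
are the affine functions. Such a code is \emph{projective} if its columns
are distinct. Standard facts on self-dual and Reed--Muller codes can be
found in \cite{MS}.

Let $C$ be triply even. By \cite[Lemma~1]{BM}, $\langle C,v\rangle$ is triply
even if and only if
\begin{equation}\label{eq:crit}
v\in(C\ast C)^\perp,\qquad 4\mid\wt(v\ast c),\qquad 8\mid\wt(v),
\end{equation}
where $c$ runs through a generating set of $C$. In particular, a maximal
triply even code of length divisible by $8$ contains $\allone$.

\begin{dfn}
Put $T(u,v,w)=\wt(u\ast v\ast w)\bmod2$. A code $G$ is
\emph{triorthogonal} if $\allone\in G$ and $T$ vanishes on $G$.
On such a code we define
\[
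B(u,v)=\tfrac12\wt(u\ast v)\bmod2,\qquad q(u)=\tfrac12\wt(u)\bmod4.
\]
\end{dfn}

Then $B$ is a symmetric bilinear form, $q(u+v)=q(u)+q(v)+2B(u,v)$, and
$B(u,u)=B(u,\allone)\equiv q(u)\pmod2$. Consequently, the rank of $B$ has the
parity of $B(\allone,\allone)$, that is, of half the length. By a
\emph{Lagrangian} we mean a maximal subspace on which $B$ vanishes. On a
Lagrangian, $q$ is additive with values $0$ and $2$, so its kernel is triply
even. Hence \emph{a maximal triply even subcode of $G$ is the kernel of $q$
on any Lagrangian containing it}.

Group the coordinates of $G$ into disjoint pairs with equal columns, as far
as possible. The restriction of $G$ to the remaining coordinates is the
\emph{odd part} $G^{o}$. It is projective and triorthogonal, or has length
$0$. If $Y$ consists of one coordinate from each pair, then
\begin{equation}\label{eq:odd}
B(u,v)=B_{G^o}(u,v)+\sum_{i\in Y}u_iv_i .
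\end{equation}
For a code $G$ of length $z$ and $h\in\FF_2^z$, expanding the square gives
\begin{equation}\label{eq:pars}
\frac1{|G|}\sum_{g\in h+G}(z-2\wt(g))^2
=\sum_P\Bigl(\sum_{i\in P}(-1)^{h_i}\Bigr)^2,
\end{equation}
where $P$ runs through the classes of coordinates with equal columns.

Let $A$ be a maximal doubly even code of length $m$, where $4\mid m$. Then
$\allone\in A$, and $\dim A$ is $m/2$ or $m/2-1$ according as $m\equiv0$ or
$4\pmod8$. So $A$ is a direct sum of indecomposable self-dual codes
$A_1,\dots,A_s$ and, if $m\equiv4\pmod 8$, of one indecomposable maximal
code $A_0$ of length $\equiv4\pmod8$. Put
$(A|A)=\{(x|x)\mid x\in A\}$ and
$\eD(A)=\langle(A|A),(\allone|\allzero)\rangle$. By
\cite[Definition~7, Lemma~9]{BM}, the \emph{generalized doubling} of $A$ is
\[
\teD(A)\cong\eD(A_1)\oplus\dots\oplus\eD(A_s)\oplus(A_0|A_0).
\]
The codes $\eD(A_i)$ are projective, so the odd part of $\teD(A)$ has length
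divisible by $16$.

\begin{prop}\label{prop:doubling}
The code $\teD(A)$ is a maximal triply even code, and it determines $A$ up to
equivalence. Hence $\te(n)=\de(n/2)+\ex(n)$ for $8\mid n$.
\end{prop}
\begin{proof}
By \cite[Proposition~10]{BM}, $(\eD(A_i)\ast\eD(A_i))^\perp=\eD(A_i)$ for
$i\ge1$. So it suffices to prove maximality for $A=A_0$. Let $v=(a|b)$
satisfy \eqref{eq:crit}, and put $w=a+b$, $u=a\ast b$. If $w=\allzero$, then
$u\in A$ by the maximality of $A$. If $w=\allone$, then
$\wt(v)\equiv4\pmod 8$, which is impossible. Otherwise, the restrictions
$S_1,S_2$ of $A$ to $\supp(w)$ and its complement, of lengths $m_1,m_2$, are
self-orthogonal. Since $A\subsetneq S_1\oplus S_2$, they are self-dual. For
$(x_1|x_2)\in A$ we have $\wt(x_2)\equiv\wt(x_1)\equiv2\,u\cdot x_2\pmod4$.
Thus $u$ is in the shadow of $S_2$, so that $\wt(u)\equiv m_2/2\pmod4$
\cite{CS}. Then $\wt(v)=m_1+2\wt(u)\equiv4\pmod8$, again impossible.

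The code $(A_0|A_0)$ is indecomposable and not projective. The code
$\eD(A_i)$ is indecomposable, because any two of its columns lie in a minimal
dependent set of four. It remains to recover $A_i$ from the set $X$ of columns
of $\eD(A_i)$. The columns of $A_i$ form the quotient of $X$ by a nonzero
translation preserving $X$. If $\Gamma$ is the group of all translations
preserving $X$, then $X\cong(X/\Gamma)\times\Gamma$, so all such quotients are
affinely equivalent.
\end{proof}

\section{The rank of a triorthogonal code}\label{sec:defect}

In this section, we bound the rank of $B$. We begin with the code for which
the bound will be attained.

Let $f=x_1x_2+x_3x_4+x_5x_6$, and let $H$ be the $[28,7]$ code obtained by
restricting the affine functions on $\FF_2^6$ to $Z=f^{-1}(1)$. It is
triorthogonal, since $f$ times a cubic has degree less than $6$. One may
identify $Z$ with the vectors of weight $2$ in the even weight code of length
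$8$ modulo $\allone$; then $H$ is spanned by $\allone$ and the rows of the
adjacency matrix of $T_8$.

\begin{lem}\label{lem:H}
\begin{enumerate}
\item The form $B$ induces a nondegenerate alternating form on
$\bar H=H/\langle\allone\rangle$, and every isometry of $\bar H$ is induced by
an automorphism of $H$.
\item The only nonzero polynomial function of degree at most $2$ vanishing on
$Z$ is $f+1$. Moreover, $(H\ast H)^\perp=H$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $f$ is a self-dual bent function, the linear function given by
$a\ne0$ has weight $16$ or $12$ on $Z$ according as $f(a)=0$ or $1$. So $B$ is
the polar form of $f$. For $\gamma\in\Sp_6(2)$, the function $f\circ\gamma$ is
a translate of $f$ or of $f+1$, and its weight shows that the former holds.
Thus $\gamma$ is the linear part of an affine map preserving $Z$. These maps
induce $|\Sp_6(2)|$ distinct isometries of $\bar H$, which proves (1).

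If $g\in\RM(2,6)$ vanishes on $Z$, then $\wt(g)+\wt(g+f+1)=36$. The nonzero
weights of $\RM(2,6)$ up to $36$ are $16,24,28,32,36$, so $g=0$ or $f+1$.
Hence $\dim H\ast H=21$, and (2) follows.
\end{proof}

We use Kneser's theorem for codes, due to Mirandola and Z\'emor
\cite[Theorem~3.3]{MZ}: if $G\ast G$ has full support and is indecomposable,
then $\dim G\ast G\ge2\dim G-1$.

\begin{lem}\label{lem:dim}
Let $G$ be a projective triorthogonal $[z,k]$ code with $z>0$. Then $z\ge16$,
with equality only for $G\cong\RM(1,4)$, and $k\le17z/48$. If $G\ast G$ is
indecomposable, then $k\le(z+1)/3$.
\end{lem}
\begin{proof}
The set of columns is orthogonal to all cubics, so it supports a word of
$\RM(k-5,k-1)$. This gives the first assertion. The last one follows from
$G\ast G\subset G^\perp$ and Kneser's theorem. In general, let $G_i$ be the
restrictions of $G$ to the supports of the indecomposable components of
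$G\ast G$. These components are the codes $G_i\ast G_i$, and they are
orthogonal to $G$. So each $G_i$ is projective and triorthogonal, there are at
most $z/16$ of them, and $k\le\sum\dim G_i\le(z+z/16)/3$.
\end{proof}

The \emph{defect} of a triorthogonal code $G$ of length $z$ is the even integer
\[
\lambda(G)=z/2-\rank B.
\]
By \eqref{eq:odd}, we have $\lambda(G)\ge\lambda(G^o)$.

\begin{prop}\label{prop:defect}
If $G$ is a projective triorthogonal code of length $z>0$, then
$\lambda(G)\ge8$. Equality holds if and only if $G$ is equivalent to
$\RM(1,4)$ or $H$.
\end{prop}
\begin{proof}
The two codes have defect $8$. Assume $\lambda(G)\le8$; we show by induction on
$z$ that $G$ is one of them. Put $k=\dim G$, so that $k\ge z/2-8$. If $G\ast G$
were decomposable, then $\lambda(G)\ge\sum\lambda(G_i)\ge16$ for the codes
$G_i$ above. So Lemma~\ref{lem:dim} gives $z\le50$.

\emph{Case 1: the radical of $B$ contains a word $x\ne\allzero,\allone$.}
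Choose $i,j$ with $x_i\ne x_j$, and let $G'=\{c\in G\mid c_i=c_j\}$. Then
$G=G'+\langle x\rangle$, so $\lambda(G')=\lambda(G)$. Each column of $G'$ occurs
at most twice, and $x$ takes both values on each repeated pair. Let $Y$
represent the $y\ge1$ pairs, and let $Z'$ be the set of the other coordinates.
Since $T(x,c,c')=0$,
\begin{equation}\label{eq:lift}
\sum_{l\in Y}c_lc'_l=\sum_{l\in Z'\cap\supp(x)}c_lc'_l\qquad(c,c'\in G').
\end{equation}
If $Z'=\emptyset$, then $B=0$ by \eqref{eq:odd}. Hence $z\le16$ and
$G\cong\RM(1,4)$.

Suppose $Z'\ne\emptyset$. By induction, $G'|_{Z'}$ is $\RM(1,4)$ or $H$, and
$\rank B=\rank B_{G'|_{Z'}}+y$. So the left side of \eqref{eq:lift} has rank
$y$, and the columns indexed by $Y$ span its row space. By \eqref{eq:lift},
they lie in the affine span of the columns indexed by $Z'$, but they are
distinct from these. This is impossible for $\RM(1,4)$. For $H$, the form $B$
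on $G'$ factors through $G'|_{Z'}$, so $6+y\le7$ and $y=1$. Then
\eqref{eq:lift} shows that $f+1$ vanishes at a point outside $Z$, a
contradiction.

\emph{Case 2: the radical is contained in $\langle\allone\rangle$.}
Let $x\in G$ be nonconstant, of weight $w$. The code $G|_{\supp(x)}$ is
projective and self-orthogonal, so $w\le2^{w/2-1}$ and $w\ge8$. If $w=8$, it is
$\RM(1,3)$, and $x$ is in the radical. If $w=10$, it is a self-dual
$[10,5,4]$ code, which does not exist. Hence $w\ge12$.

Let $G_x$ be the subcode of words supported in $\supp(x)$. The restriction of
$G$ to the complement is self-orthogonal, so
\begin{equation}\label{eq:Gx}
\dim G_x\ge k-(z-w)/2\ge w/2-8.
\end{equation}
The words of $G_x$ other than $\allzero,x$ have weights between $12$ and
$w-12$. Thus $\dim G_x=1$ if $w\le22$. If $w=24$ or $26$, then $G_x$ has a
subcode of codimension $1$ with constant weight $12$. Three independent words
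of this subcode would meet in exactly $3$ coordinates, contradicting $T=0$; so
$\dim G_x\le3$. Therefore \eqref{eq:Gx} excludes $w=20,22,24,26$.

By \eqref{eq:pars}, the mean of $(z-2\wt(x))^2$ over $G$ is $z\le50$. So there
is a nonconstant word whose weights $w$ and $z-w$, for itself and its
complement, differ by at most $7$. Both are then at most $18$, and
$24\le z\le36$. Now every nonconstant word has weight at most $z-12\le24$,
hence at most $18$. Applying the first inequality of \eqref{eq:Gx} to its
complement, we see that its weight is at least $2k-2$.

If $k\ge8$, then all nonconstant weights lie between $14$ and $18$, so
$28\le z\le36$, and \eqref{eq:pars} gives $2^kz\le2z^2+16\cdot2^k$. This is
false. So $k\le7$, and the set of columns is the support of a polynomial of
degree at most $k-5$. If $k\le6$, then $G\cong\RM(1,k-1)$ and $B=0$, contrary
to assumption. Hence $k=7$, $z\le30$, and the polynomial is quadratic of weight
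$24$ or $28$. If $z=24$, all nonconstant weights are $12$, and \eqref{eq:pars}
gives $2^k=48$. So $z=28$, and the polynomial is affinely equivalent to $f$.
\end{proof}

\section{Orbits of Lagrangian subspaces}\label{sec:lag}

Let $V$ be the orthogonal sum of $\FF_2^p$, with the standard inner product,
and a space $P$ with a symmetric bilinear form. Suppose that $V$ has even rank
$\ell=2g+2$. Modulo the radical, let $\omega$ be the vector with
$B(v,v)=B(v,\omega)$ for all $v$. The Lagrangians of $V$ correspond to those
of the symplectic space $W=\omega^\perp/\langle\omega\rangle$ of dimension
$2g$. So there are $N(\ell)$ of them, and the proportion containing a given
isotropic $j$-space of $W$ is
\begin{equation}\label{eq:prob}
\prod_{i=g-j+1}^{g}(2^i+1)^{-1}\le2^{-jg+j^2/2}.
\end{equation}
For $P=0$, the next lemma is a form of the rigidity of almost all self-dual
codes; see \cite{Hou}.

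\begin{lem}\label{lem:rigid}
There is a constant $c>0$ such that, for large $p$ and any isometry $\gamma$ of
$P$, there are at most $2^{-cp}N(\ell)$ pairs $(\sigma,L)$ with
$1\ne\sigma\in S_p$ and $L$ a Lagrangian fixed by $(\sigma,\gamma)$.
In particular, an $S_p$-invariant set of $F$ Lagrangians has at most
$(F+2^{-cp}N(\ell))/p!$ orbits.
\end{lem}
\begin{proof}
Let $\alpha$ be an isometry of $W$, and put $\nu=\alpha-1$, $s=\rank\nu\ge1$,
$j=\lceil s/16\rceil\le g/8+1$. Let $L$ be a Lagrangian fixed by $\alpha$. Since
$\ker\nu=(\im\nu)^\perp$, we have $\dim\nu L+\dim(L\cap\im\nu)=s$.

Suppose $\dim\nu L\ge s/4$. Choose $x_1,\dots,x_j\in L$ in turn so that all the
$x_i$ and $\nu x_i$ are independent. At each step, $x$, $\nu x$ and $\alpha x$
must avoid a space of dimension less than $s/8\le g/4$, which leaves at least
$2^{g-2}$ choices. There are $2^{2gj}$ tuples in $W$. By double counting and
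\eqref{eq:prob}, the proportion of such $L$ is at most
$2^{-j(g-2-2j)}\le2^{-gj/4}$.

Otherwise $\dim(L\cap\im\nu)>3s/4$. Then $L$ contains at least
$2^{j(3s/4-1)}$ independent $j$-tuples out of the $2^{js}$ tuples in $\im\nu$.
The proportion of such $L$ is at most $2^{j(s/4+1-g+j/2)}\le2^{-gj/4}$.

So $\alpha$ fixes a proportion at most $2^{1-gs/64}$ of the Lagrangians. If
$\sigma\neq1$ moves $a$ points, then $(\sigma,\gamma)$ acts nontrivially on
$W$, with $s\ge\max(1,a/2-2)\ge a/6$. As $g\ge p/2-1$, the sum
$\sum_{a\ge2}p^a2^{1-ga/384}$ is exponentially small in $p$. The last assertion
follows from Burnside's lemma.
\end{proof}

\section{Triply even codes constructed from the triangular graph
$T_8$}\label{sec:T8}

From here to the end of Section~\ref{sec:main}, $n=2m$ is large and divisible
by $8$. In this section, we put $p=m-14\equiv2\pmod4$, and denote by $\cA$ the
set of self-orthogonal $[p,p/2-3]$ codes containing $\allone$.

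\begin{dfn}\label{dfn:E}
For $A\in\cA$, the space $A^\perp/A$ is symplectic of dimension $6$. Choose an
isometry $\theta:A^\perp/A\to\bar H$, and define
\begin{align*}
\Lambda(A,\theta)&=\{(x|x|h)\mid x\in A^\perp,\ h\in H,\
h+\langle\allone\rangle=\theta(x+A)\},\\
\eE(A)&=\{v\in\Lambda(A,\theta)\mid\wt(v)\equiv0\pmod8\}.
\end{align*}
\end{dfn}

The space $\Lambda(A,\theta)$ is a Lagrangian of the triorthogonal code
$V=\{(x|x|h)\mid x\in\FF_2^p,\ h\in H\}$. The radical of $V$ is spanned by
$(\allzero|\allzero|\allone)$, where $q=2$. So $\eE(A)$ is a maximal triply
even subcode of $V$, with parameters $[n,n/4-4]$. It contains $\allone$ and
projects onto $H$. By Lemma~\ref{lem:H}(1), its equivalence class does not
depend on $\theta$. Its odd part is $H$, of length $28$, so it is not a
generalized doubling. Deleting the odd part and halving the remaining column
multiplicities recovers $A^\perp$, so $\eE(A)$ determines $A$ up to equivalence.

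Conversely, a Lagrangian of $V$ projects onto $H$ if and only if it meets $H$
only in the radical. Such a Lagrangian is $\Lambda(A,\theta)$ for a unique
pair $(A,\theta)$, with $A$ its intersection with $\FF_2^p$. Hence, by
\eqref{eq:prob},
\begin{equation}\label{eq:A}
|\cA|\cdot|\Sp_6(2)|=(1+O(2^{-p/2}))N(m-8)=\Theta(2^{p^2/8+5p/4}).
\end{equation}

\begin{lem}\label{lem:Emax}
Let $A\in\cA$, and let $A'$ be its doubly even subcode. If
$(A'\ast A')^\perp=\langle\allone\rangle$, then $\eE(A)$ is a maximal triply
even code.
\end{lem}
\begin{proof}
Let $v=(a|b|h)$ satisfy \eqref{eq:crit} for $\eE(A)$. Since
$(x|x|\allzero)\in\eE(A)$ for $x\in A'$, we have
$a+b\in\{\allzero,\allone\}$. If $a=b$, then $h\in(H\ast H)^\perp=H$, so
$v\in V$ and $v\in\eE(A)$.

Suppose $a+b=\allone$. Then $p+\wt(h')\equiv0\pmod8$ for all $h'\in h+H$. So
the numbers $28-2\wt(h')$ are multiples of $8$, congruent to each other modulo
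$16$. By \eqref{eq:pars}, their mean square is $28$. Hence they are multiples
of $16$, not all zero. Adding a codeword to $v$, we may assume $\wt(h)\le6$.
For $c=(x|x|g)$ and $c'=(x'|x'|g')$ in $\eE(A)$, the equalities
$B(c,c')=T(v,c,c')=0$ give $B(g,g')=x\cdot x'=T(h,g,g')$. But an alternating
form of rank $6$ cannot be pulled back from the standard inner product on at
most $6$ coordinates.
\end{proof}

\begin{prop}\label{prop:E}
For some constant $c>0$, the number of equivalence classes of maximal triply
even codes of the form $\eE(A)$ is
\[
(1+O(2^{-cn}))\frac{N(m-8)}{|\Sp_6(2)|\,(m-14)!}.
\]
\end{prop}
\begin{proof}
If $\sigma\in S_p$ fixes $A$, then $(\sigma,\gamma)$ fixes $\Lambda(A,\theta)$
for some isometry $\gamma$ of $\bar H$. So, by Lemma~\ref{lem:rigid} and
\eqref{eq:A}, $\cA$ consists of $(1+O(2^{-cp}))|\cA|/p!$ classes. It remains to
show that the hypothesis of Lemma~\ref{lem:Emax} fails only for an
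exponentially small proportion of $\cA$. Note that
$A=\langle A',\allone\rangle$ and $\dim A'=p/2-4$.

Suppose that $(A'\ast A')^\perp$ contains a vector of weight $j$ with
$1\le j\le p/2$. Then $A'\subset S_1\oplus S_2$, where $S_1,S_2$ are maximal
self-orthogonal codes on its support and on the complement. There are
$O(2^{j^2/8})$ maximal self-orthogonal codes of length $j$ (namely $N(j)$ or
$N(j+1)$). The doubly even subcode of $S_1\oplus S_2$ has dimension at most
$p/2-1$, so it contains $O(2^{3p/2})$ candidates for $A'$. By \eqref{eq:A}, the
proportion of such $A$ is
\[
O\Bigl(\binom pj2^{-j(p-j)/4+p/4}\Bigr).
\]
The sum over $j\ge2$ is exponentially small. If $j=1$, then $A'$ has a zero
coordinate. On the other $p-1$ coordinates, the even weight vectors orthogonal
to $A'$ form a space of dimension $p/2+2$, which is too large to be doubly
even. So $S_2$ can be chosen not doubly even. Its doubly even subcode then has
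dimension $p/2-2$, and the bound improves to $O(p2^{-p/2})$.
\end{proof}

\section{Containers for triply even codes}\label{sec:containers}

In this section, we show that almost every maximal triply even code is close to
a doubling. The first lemma is a version over $\FF_2$ of an argument of
Flanders \cite{Fl}.

\begin{lem}\label{lem:flanders}
If all members of a linear space of bilinear forms on $X\times Y$ have rank at
most $r$, then they all vanish on $X'\times Y'$ for some subspaces $X',Y'$ of
codimension at most $2r$.
\end{lem}
\begin{proof}
We may assume that some member $M$ has rank $r>0$. Let $X_1,Y_1$ be its left
and right kernels, and let a member $M'$ have rank $e$ on $X_1\times Y_1$.
Taking Schur complements of a nonsingular $e\times e$ block of $M'$ there, we
find an $r\times r$ matrix $K$ with $\rank M'\ge e+\rank K$ and
$\rank(M+M')\ge e+\rank(I+K)$. Hence $2r\ge2e+r$, that is, $e\le r/2$. Now apply
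induction to $X_1\times Y_1$.
\end{proof}

Put $s=\lceil\sqrt n\,\rceil+1$.

\begin{lem}\label{lem:seed}
Any codes $X,Y\subset\FF_2^n$ have subcodes $X_0,Y_0$ of dimension at most $s$
and subcodes $X',Y'$ of codimension at most $4s$ such that
$X'\ast Y'\subset X_0\ast Y_0$.
\end{lem}
\begin{proof}
Let $X_0$ and $Y_0$ be spanned by independent uniformly random words
$x_1,\dots,x_s\in X$ and $y_1,\dots,y_s\in Y$. Fix $w\in\FF_2^n$ such that
$T(\cdot,\cdot,w)$ has rank at least $2s$ on $X\times Y$. Each function
$T(x_i,\cdot,w)$ lies in the span of the previous ones with probability at most
$2^{-s}$. If it does not, it vanishes on $Y_0$ with conditional probability
$2^{-s}$. So $w\perp X_0\ast Y_0$ has probability at most
$(2\cdot2^{-s})^s<2^{-n}$. Hence, for some choice, $T(\cdot,\cdot,w)$ has rank
less than $2s$ for every $w\in(X_0\ast Y_0)^\perp$. Apply
Lemma~\ref{lem:flanders} to these forms.
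\end{proof}

\begin{prop}\label{prop:cont}
There is a set of $2^{O(n^{3/2})}$ triorthogonal codes of length $n$ such that,
for every triorthogonal code $C$ of length $n$, some member $U$ satisfies
$\dim C-\dim(C\cap U)\le16s$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:seed} for $(C,C)$ gives $X_0,Y_0\subset C$ and a subcode $C_1$ of
codimension at most $8s$ with $C_1\ast C_1\subset X_0\ast Y_0$. Put
$W=(X_0\ast Y_0)^\perp$. Then $C\subset W$ and $T(C_1,C_1,W)=0$.

Lemma~\ref{lem:seed} for $(C_1,W)$ gives $X_1,C_2\subset C_1$ and
$Y_1,W'\subset W$ with $C_2\ast W'\subset X_1\ast Y_1$. Put
$U_1=W'\cap(X_1\ast Y_1)^\perp$ and $C_3=C_2\cap W'$. Then $C_3$ has codimension
at most $16s$ in $C$, and $C_3\subset U_1$ since $T(C_1,X_1,Y_1)=0$. Also
$C_3\ast U_1\subset X_1\ast Y_1\subset U_1^\perp$. Therefore $C_3$ lies in
\[
U=\bigl(U_1\cap(U_1\ast U_1)^\perp\bigr)+\langle\allone\rangle,
\]
which is triorthogonal. Finally, $U$ is determined by $8s$ vectors: generators
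of $X_0,Y_0,X_1,Y_1$, and $4s$ vectors cutting out $W'$ from $W$.
\end{proof}

The next estimate is related to the problem of counting maximal isotropic
subspaces of a space of alternating forms in $u$ variables. For that problem,
Bei, Chen, Guan, Qiao and Sun \cite{BCGQS} obtained the exponent $u^2/6$. We
need the exponent $u^2/8$.

\begin{lem}\label{lem:count}
Let $U$ be a triorthogonal $[n,u]$ code. The number of maximal triply even codes
$C$ with $\dim(C\cap U)=k$ and $\dim C\le k+16s$ is at most
$2^{k(u-k)/2+O(n^{3/2})}$.
\end{lem}
\begin{proof}
Put $d=16s$ and $K=C\cap U$, and write $C=K\oplus S$ as a vector space. There
are at most $2^{nd}$ choices of $S$; we fix one. Then $K$ lies in
$U'=U\cap(S\ast S)^\perp$, of dimension $u'\le u$. For $J\subset U'$, put
\[
J^\sharp=\{v\in U'\mid B(c,v)=T(x,c,v)=0\ \text{for all }c\in J,\ x\in S\}.
\]
Then $K\subset K^\sharp\subset(C\ast C)^\perp$. For $v\in K^\sharp$, the
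remaining conditions in \eqref{eq:crit} say that $\binom{\wt(v)}2$,
$\binom{\wt(v)}4$ and the numbers $\binom{\wt(x\ast v)}2$, for $x$ in a basis of
$S$, are even. These are polynomial equations in $v$, with degrees adding up to
at most $2d+6$. By the maximality of $C$, they have no nonzero solution in a
complement of $K$ in $K^\sharp$. So the Chevalley--Warning theorem gives
$\dim K^\sharp\le k+2d+6$.

Order any basis of $K$ as $c_1,\dots,c_k$ greedily, so that each step increases
the codimension of $\{c_1,\dots,c_j\}^\sharp$ as much as possible. This
codimension is the dimension of a sum of spaces of linear functions, one for
each $c_i$. So its increments are nonincreasing, and
\[
c_{j+1}\in\{c_1,\dots,c_j\}^\sharp,\qquad
\dim\{c_1,\dots,c_j\}^\sharp\le u'-\frac jk(u'-k-2d-6)
\]
for $0\le j<k$. Summing over $j$, we see that at most $2^{k(u'+k)/2+O(nd)}$
sequences satisfy these conditions. Each $K$ accounts for at least
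$2^{k^2-2}/k!$ of them, one for each unordered basis. The result follows.
\end{proof}

\begin{dfn}
A \emph{matching} of a code $C$ is a nonempty set $I$ of disjoint pairs of
coordinates such that, for each $c\in C$, the sum $c_i+c_j$ has the same value
$\partial c$ for all $\{i,j\}\in I$. It is \emph{plain} if $\partial=0$, and
\emph{split} otherwise.
\end{dfn}

\begin{prop}\label{prop:stab}
All but at most $2^{m^2/8-n^{3/2}}$ maximal triply even codes of length $n$ have
a matching which covers all but $O(n^{3/4})$ coordinates.
\end{prop}
\begin{proof}
Given $C$, take $U$ from Proposition~\ref{prop:cont}, and put $u=\dim U\le m$
and $k=\dim(C\cap U)$. We have $k(u-k)/2=u^2/8-(k-u/2)^2/2$. By
Lemma~\ref{lem:count}, after discarding at most $2^{m^2/8-2n^{3/2}}$ codes, we
may assume
\[
u\ge m-O(\sqrt n),\qquad k\ge m/2-O(n^{3/4}).
\]
Let the odd part of $U$ have length $z$, and group the other coordinates into
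$y=m-z/2$ pairs with equal columns in $U$. By Lemma~\ref{lem:dim},
$u\le y+17z/48$, so $z=O(\sqrt n)$. Let $K$ be the subcode of $C\cap U$ vanishing
on these $z$ coordinates. It has codimension $O(\sqrt n)$ in $C$, and we regard
it as a self-orthogonal code of length $y$.

For $c\in C$, let $\Delta c\in\FF_2^y$ be the vector of the sums of $c$ over the
pairs, and put $j=\wt(\Delta c)$. Since $T(c,K,K)=0$, we have
$K\subset S_1\oplus S_2$ for maximal self-orthogonal codes $S_1,S_2$ on
$\supp(\Delta c)$ and its complement, and the codimension is $O(n^{3/4})$.
Choosing in turn the pairs, $\Delta c$, $S_1$, $S_2$, $K$ and $C$, we find at most
\[
2^{m^2/8-j(y-j)/4+O(n^{7/4})}
\]
codes for a given $j$. So, for a large constant $\kappa$, we may discard at most
$2^{m^2/8-2n^{3/2}}$ further codes and assume that every $\Delta c$ has weight at
most $\kappa n^{3/4}$ or at least $y-\kappa n^{3/4}$.

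The words of the first kind form a subcode of index at most $2$ in $\Delta C$.
Its support has size at most $2\kappa n^{3/4}$, by averaging the weights. Delete
the pairs in this support. If there is a word of the second kind, fix one and
delete also the pairs outside its support. The remaining pairs form a matching.
\end{proof}

\section{Asymptotic classification for lengths divisible by $8$}\label{sec:main}

Let $C$ be a maximal triply even code of length $n$, and let $I$ be a matching
of $C$ which cannot be enlarged. Put $p=|I|$, let $R$ be the set of the $r=n-2p$
uncovered coordinates, and put $C_0=\ker\partial$. The triorthogonal code
$G=C_0|_R$ is called the \emph{core}. We have
\[
C_0\subset V=\{(x|x|g)\mid x\in\FF_2^p,\ g\in G\}.
\]
The form $B$ on $V$ is the orthogonal sum of the standard inner product and the
form on $G$. Its rank is the even number $m-\lambda$, where $\lambda=\lambda(G)$.

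If $I$ is plain, then $C=C_0$ and $G$ is projective. If $I$ is split, let
$t\in C\setminus C_0$. Since $I$ cannot be enlarged, $t$ is constant on each class
of equal columns of $G$. For $v=(x|x|g)\in V$, the difference $\wt(t\ast v)-q(v)$
modulo $4$ depends only on $g$, and it vanishes on $C_0$. Hence
\begin{equation}\label{eq:split}
q(v)\equiv\wt(t\ast v)\pmod4,\qquad B(v,v')=T(t,v,v')\qquad(v,v'\in V).
\end{equation}

\begin{lem}\label{lem:core}
The code $C_0$ is a maximal triply even subcode of $V$, and $\lambda\ge r/8$. In
both cases, $B$ on $G$ factors through $G^o$.
\end{lem}
\begin{proof}
The first assertion is clear if $I$ is plain. If $I$ is split, then by
\eqref{eq:split} any triply even subcode of $V$ generates a triply even code
together with $t$, and we use the maximality of $C$. The last assertion is
trivial in the plain case. In the split case, each pair of equal columns of $G$
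contributes $0$ to $T(t,v,v')$. So Lemma~\ref{lem:dim} gives
$\lambda\ge r/2-\dim G^o\ge7r/48$.
\end{proof}

Interchanging coordinates within pairs fixes $V$, so in the split case we may
assume $t=(\allone|\allzero|t|_R)$. Thus the class of $C$ is determined by $G$,
the vector $t|_R$ in the split case, and the $S_p$-orbit of a Lagrangian of $V$
containing $C_0$. For a given $r$, there are at most $2^{r^2+r+1}$ choices of the
first two data. By Lemma~\ref{lem:rigid}, for large $p$ each choice gives at most
\begin{equation}\label{eq:orbits}
2N(m-\lambda)/p!
\end{equation}
classes.

\begin{lem}\label{lem:split}
Suppose that $I$ is split, $r>0$ and $\lambda\le8$. Then one of the following
holds.
\begin{enumerate}
\item $8\mid m$, $\lambda=8$, and $C_0$ is one of exactly $2N(m-10)$ Lagrangians
of $V$ on which $q$ vanishes.
\item $r=16$ and $\lambda=8$.
\item $C$ is a generalized doubling.
\end{enumerate}
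\end{lem}
\begin{proof}
Let $\mu_1,\mu_2,\dots$ be the multiplicities of the columns of $G$. We have
$r-2\wt(t|_R)=2(m-\wt(t))$. By \eqref{eq:pars}, the mean square of this number
over $t\in C\setminus C_0$ is $\sum\mu_i^2>0$.

Suppose $8\mid m$. Some $t$ has weight different from $m$. Replacing it by
$t+\allone$ if necessary, we have $\wt(t)\le m-8$. By \eqref{eq:split}, restriction
to $\supp(t)$ carries $q$ to the weight modulo $4$, and $B$ to the standard inner
product. So $m-\lambda\le\wt(t)$. Hence $\lambda=8$, and the restriction maps $V$
onto $\FF_2^{m-8}$. Thus $C_0$ is the preimage of a doubly even self-dual code of
length $m-8$. There are $2N(m-10)$ such codes, and (1) holds.

Suppose $m\equiv4\pmod8$. Then $|m-\wt(t)|\ge4$ for all $t$, so
$\sum\mu_i^2\ge64$. Let $G^o$ have length $z$, and put $r=z+2y$. If $z>0$, then
Proposition~\ref{prop:defect} and \eqref{eq:odd} show that $G^o$ is $\RM(1,4)$ or
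$H$, and that $\rank B_G=\rank B_{G^o}+y$. So the $y$ pairs have independent, hence
distinct, columns, and $\sum\mu_i^2\le z+8y$. Since $\rank B_G\le\dim G^o$, we have
$y\le5$ for $\RM(1,4)$ and $y\le1$ for $H$. In both cases $z+8y<64$, a
contradiction.

So all $\mu_i$ are even, $B$ vanishes on $G$, and $r=2\lambda$. If (2) fails, then
$r\le12$, and $\sum\mu_i^2\ge64$ allows at most three distinct columns. These are
linearly independent, so the characteristic vector of each class is in $G$. By
\eqref{eq:split}, every $\mu_i$ is divisible by $8$. Hence $r=8$ and
$G=\langle\allone_8\rangle$. By Lemma~\ref{lem:core},
$C\cong\eD(A)\oplus\langle\allone_8\rangle$ for a doubly even self-dual code $A$ of
length $m-4$. This is contained in $\teD(A\oplus\langle\allone_4\rangle)$, so (3)
holds by maximality.
\end{proof}

\begin{thm}\label{thm:main}
Let $n=2m$ be divisible by $8$. Apart from $O(N(m-8)/(m-8)!)$ equivalence classes,
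every maximal triply even code of length $n$ is equivalent to $\teD(A)$ for a
maximal doubly even code $A$ of length $m$, or to $\eE(A)$ for some $A\in\cA$.
Moreover, $\te(n)=\de(m)+\ex(n)$, where
\[
\ex(n)=\bigl(1+O(n^{-6})\bigr)\frac{N(m-8)}{1451520\,(m-14)!},
\]
and
\[
\frac{\ex(n)}{\te(n)}=
\begin{cases}
\Theta(n^{14}2^{-3n/4})&\text{if }n\equiv0\pmod{16},\\
\Theta(n^{14}2^{-n})&\text{if }n\equiv8\pmod{16},
\end{cases}
\]
as $n\to\infty$.
\end{thm}
\begin{proof}
Call a number of classes \emph{negligible} if it is $O(N(m-8)/(m-8)!)$. Since
$N(m-8)/(m-8)!=2^{m^2/8-O(n\log n)}$, the codes excluded in
Proposition~\ref{prop:stab} are negligible. So let $C$ have a matching, which
cannot be enlarged, with $r=O(n^{3/4})$.

Suppose $\lambda\ge10$. Then $\lambda-8\ge\max(2,r/40)$ by Lemma~\ref{lem:core},
and $N(m-\lambda)\le2^{-(\lambda-8)m/5}N(m-8)$ for large $n$. By \eqref{eq:orbits},
the number of these classes is at most
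\[
\frac{N(m-8)}{m!}\sum_{r=O(n^{3/4})}2^{r^2+r+2}\,m^{r/2}\,2^{-\max(2,r/40)m/5}.
\]
The sum is $O(2^{-m/3})$, so these classes are negligible.

Suppose $\lambda\le8$. Then $r\le64$, so there are boundedly many choices of $G$
and $t|_R$. If $r=0$, then $C$ is $(A|A)$ or $\eD(A)$ for a maximal doubly even code
$A$, by Lemma~\ref{lem:core}. It is contained in $\teD(A)$, and hence equal to it.
If $r=16$ and $\lambda=8$, then $p=m-8$, and \eqref{eq:orbits} is negligible.

Assume now that neither of these cases holds. If the matching is plain, then
$G\cong H$ by Proposition~\ref{prop:defect}. Then $C$ is the kernel of $q$ on a
Lagrangian projecting onto $H$, so $C\cong\eE(A)$ for some $A\in\cA$. If the
matching is split, only case (1) of Lemma~\ref{lem:split} remains to be considered.
By Lemma~\ref{lem:rigid}, it gives
\[
O\Bigl(\frac{N(m-10)+2^{-cp}N(m-8)}{p!}\Bigr)
\]
classes, where $p\ge m-32$. This is negligible, and the first assertion is proved.

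The formula for $\ex(n)$ now follows from Proposition~\ref{prop:E}, as
$|\Sp_6(2)|=1451520$, and that for $\te(n)$ is Proposition~\ref{prop:doubling}. If
$m\equiv4\pmod8$, then the maximal doubly even codes are the doubly even subcodes of
the self-dual codes, and each lies in three of them. So $\de(m)=\Theta(N(m)/m!)$ by
Lemma~\ref{lem:rigid}. If $8\mid m$, then $\de(m)\ge2N(m-2)/m!$, and Hou \cite{Hou}
proved that the two sides are asymptotically equal. Since
$N(m-8)/N(m)=\Theta(2^{-2m})$ and $N(m-8)/N(m-2)=\Theta(2^{-3m/2})$, the last
assertion follows.
\end{proof}

\section{Asymptotic classification for arbitrary lengths}\label{sec:other}

In this section, we remove the condition $8\mid n$. As observed in \cite{BM}, a
maximal triply even code is a shortened code of a maximal one of any greater length:
append zero coordinates, and extend to a maximal code.

\begin{thm}\label{thm:all}
For every length $n$, all but a proportion $n^{O(1)}2^{-n/4}$ of the equivalence
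classes of maximal triply even codes are obtained by shortening a generalized
doubling on at most $7$ coordinates. Moreover,
\[
\log_2\te(n)=\frac{n^2}{32}-\frac n2\log_2n+O(n).
\]
\end{thm}
\begin{proof}
Let $2m$ be the least multiple of $8$ with $2m\ge n$. By the observation above, at
most $(2m)^7\ex(2m)$ classes are not shortened generalized doublings, and
\[
n^{-8}\te(2m-8)\le\te(n)\le(2m)^7\te(2m).
\]
Also $\te(2m-8)\ge\de(m-4)\ge N(m-6)/(m-4)!$. Since
$N(m-8)/N(m-6)=O(2^{-n/4})$, both assertions follow from Theorem~\ref{thm:main}
and the estimates for $\de(m)$ in its proof.
\end{proof}

\end{document}
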